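\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
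{\Large\bf Recovery of differential operators with distribution \\[0.2cm] coefficients from one column of the Weyl matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} A differential operator of order $n\ge2$ with distribution coefficients on the half-line is known to be determined by the $n(n-1)/2$ nontrivial entries of its Weyl matrix. We prove that a set of these entries determines the operator if and only if it contains the $n-1$ entries of the first column. The sufficiency follows from a local Borg--Marchenko theorem with sharp exponents, in which nothing is assumed about the coefficients near the right endpoint. On a finite interval, we show that $n$ spectra determine the operator without any separation condition, and that none of them can be omitted.

\vspace{0.5cm}

\section{Introduction}\label{sec:intr}

We study inverse spectral problems for the differential expression
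\begin{align}\nonumber
\ell_n(y):={}&y^{(n)}+\sum_{k=0}^{\lfloor n/2\rfloor-1}(-1)^k(\tau_{2k}y^{(k)})^{(k)}\\ \label{defl}
&+\sum_{k=0}^{\lfloor (n-1)/2\rfloor-1}(-1)^{k+1}\bigl[(\tau_{2k+1}y^{(k)})^{(k+1)}+(\tau_{2k+1}y^{(k+1)})^{(k)}\bigr],\qquad n\ge2,
\end{align}
whose coefficients are complex-valued distributions $\tau_\nu=(-1)^{i_\nu}\sigma_\nu^{(i_\nu)}$. Put $m=\lfloor n/2\rfloor$. The singularity orders $I=(i_\nu)_{\nu=0}^{n-2}$ are integers with $0\le i_{2k+j}\le m-k-j$, $j=0,1$. We call $\Sigma=(\sigma_\nu)_{\nu=0}^{n-2}$ \emph{admissible} on an interval if every $\sigma_\nu$ is integrable there and, for even $n$, those $\sigma_\nu$ for which $i_\nu$ takes its largest allowed value are also square integrable.

The regularization of Mirzoev and Shkalikov \cite{MS16}, in the form given to it for all $I$ by Bondarenko \cite{B22}, replaces the equation $\ell_n(y)=\la y$ by a system
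\begin{equation}\label{sys}
\vec y\,'=(F(x)+\la E)\vec y,\qquad E:=E_{n,1},
\end{equation}
for the column $\vec y$ of the quasi-derivatives $y^{[0]},\dots,y^{[n-1]}$. Here $E_{s,k}$ denote the matrix units, and $F=\mathscr F_I(\Sigma)$ is described in Section~\ref{sec:reg}.

\subsection{Background}

Call a constant $n\times n$ matrix \emph{normalized} if it has the form $U=P_UL_U$, where $P_U$ is a permutation matrix and $L_U$ is unit lower-triangular. It defines the boundary forms $U_s(y):=(U\vec y(0))_s$. For nonreal $\la$, the $n$-th roots $\mu_j=\mu_j(\la)$ of $\la$ have distinct real parts, and we number them so that
\[
\re\mu_1<\re\mu_2<\dots<\re\mu_n.
\]
Let $\Sigma$ be admissible on $\mathbb R_+=(0,\infty)$. The \emph{Weyl solutions} $\Phi_k$ of the problem $\LL_I(\Sigma,U)$ are the solutions of $\ell_n(y)=\la y$ such that
\begin{equation}\label{Weylsol}
U_s(\Phi_k)=\delta_{s,k},\quad s\le k,\qquad \Phi_k(x,\la)=O(e^{\mu_kx}),\quad x\to\infty.
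\end{equation}
The \emph{Weyl matrix} $M(\la)=[U_s(\Phi_k)]_{s,k=1}^n$ is unit lower-triangular. Its entries $M_{s,k}$, $s>k$, are the \emph{Weyl functions}.

For $n=2$ there is one Weyl function, and it determines the operator by the theorem of Borg and Marchenko (see \cite{Mar}). Simon \cite{Sim99} found the local form of this theorem: two potentials agree on $(0,a)$ exactly when their Weyl functions are exponentially close at a rate proportional to $a$. Other proofs are given in \cite{GS00,Ben01}, and distribution potentials are treated in \cite{EGNT}.

For $n>2$, transformation operators lead to uniqueness theorems only under analyticity assumptions \cite{Sakh58,Khach83,Mal94}. Leibenzon \cite{Leib66} removed analyticity on a finite interval, at the price of a separation condition on the spectra. Yurko \cite{Yur92,Yur02} introduced the Weyl matrix and proved that it determines an operator with regular coefficients for any behavior of the spectra. He also showed by an example that the subdiagonal Weyl functions are insufficient in general \cite[Section~2.3.7]{Yur02}. Bondarenko extended the uniqueness theorem to distribution coefficients on a finite interval \cite{B21} and on the half-line. The latter result, \cite[Theorem~4.3]{B22}, is our starting point: \emph{if $P_U$ is given, then the whole matrix $M(\la)$ determines $\Sigma$ and $U$}. On a finite interval, it is enough to know $M(\la)$ up to a constant lower-triangular factor \cite{B23}.

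Less data have been used under additional hypotheses. The separation condition allows one to recover the operator from $2n-2$ spectra (see \cite[Section~2.5]{Yur02} and the recent paper \cite{B26}); Baranova \cite{Bar72} used $4n-6$ spectra. Under the separation condition, Guan, Yang and Bondarenko \cite{GYB} recovered formally symmetric expressions from $m+1$ spectra for $n=3,4,5$, and left the case $n\ge6$ open. Andersson \cite{And05} proved that a self-adjoint equation of even order is determined by its spectral measure, up to conjugation by a unimodular function.

\subsection{Main results}

The expression \eqref{defl} has $n-1$ coefficients, while the Weyl matrix has $n(n-1)/2$ nontrivial entries. This suggests the following problem.

\begin{ip}\label{ip:main}
Given $M_{2,1}(\la),\dots,M_{n,1}(\la)$, find $\Sigma$ and $U$.
\end{ip}

Our results are as follows.

\begin{enumerate}
\item The solution of Inverse Problem~\ref{ip:main} is unique, and $P_U$ need not be given. Moreover, a set of Weyl functions determines the operator \emph{if and only if} it contains the first column (Theorem~\ref{thm:half}).

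\item Uniqueness is local. Two problems agree on $[0,a]$ if and only if their Weyl matrices $M$ and $\tilde M$ satisfy
\[
(\tilde M^{-1}M)_{s,1}=O\bigl(e^{-a\re(\mu_s-\mu_1)+\eps|\la|^{1/n}}\bigr),\qquad s=2,\dots,n,
\]
for every $\eps>0$ along one nonreal ray (Theorem~\ref{thm:sharp}). The coefficients need only be locally admissible. The first column may be replaced by the span of the first $k$ columns, for any one $k<n$ (Theorem~\ref{thm:local}).

\item On a finite interval, the operator is determined by $n$ spectra, with no condition on their location or multiplicities. None of these spectra can be omitted (Theorem~\ref{thm:finite}). In addition, the question of \cite{GYB} has a positive answer for every $n$, under the separation condition assumed there (Theorem~\ref{thm:sym}).
\end{enumerate}

We treat uniqueness only; reconstruction and stability are not considered.

The main step is to show that, if the spans of the first $k$ columns of two Weyl matrices are exponentially close, then so are the spans of the first $k+1$ columns. Exact relations between neighboring columns on the real $\la$-axis are familiar from \cite{Yur02,BDT}, but they do not carry exponentially small errors. We therefore truncate the coefficients and build an entire function that takes the estimate across the real axis. Once all the spans are close, we conclude by Yurko's matrix of spectral mappings and a Phragm\'en--Lindel\"of argument of the kind used by Bennewitz \cite{Ben01} for $n=2$.

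Sections~\ref{sec:reg} and~\ref{sec:birk} collect what we need about the regularization and the Birkhoff solutions. The local theorems are proved in Section~\ref{sec:local} and are applied to the half-line and to a finite interval in Sections~\ref{sec:half} and~\ref{sec:finite}. Section~\ref{sec:ex} gives the examples showing that the data cannot be reduced.

\section{Regularization}\label{sec:reg}

Let $0<T\le\infty$ and $J=\sum_{j=1}^{n-1}E_{j,j+1}$. Denote by $\mathfrak F(T)$ the class of matrix functions $F=[f_{k,j}]$ such that $F-J$ is lower-triangular, has zero trace, and is integrable on $(0,b)$ for each $b<T$. Such a matrix defines the quasi-derivatives
\[
y^{[0]}=y,\qquad y^{[k]}=(y^{[k-1]})'-\sum_{j=1}^kf_{k,j}y^{[j-1]},\quad k=1,\dots,n,
\]
and the domain $\mathcal D_F$ of the functions $y$ with locally absolutely continuous $y^{[0]},\dots,y^{[n-1]}$. We use the following properties of the matrix constructed in \cite[Section~2]{B22}.

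\begin{prop}[{\cite[Lemma~2.1 and Theorem~2.2]{B22}}]\label{prop:reg}
Let $\Sigma$ be admissible on $(0,b)$ for each $b<T$. There is a matrix $F=\mathscr F_I(\Sigma)\in\mathfrak F(T)$ such that $\ell_n(y)=y^{[n]}$ for $y\in\mathcal D_F$. The entries of $F-J$ are polynomials in the $\sigma_\nu$ without constant terms, and they are integrable on every interval on which $\Sigma$ is admissible. The first $n-m-1$ rows of $F-J$ vanish, and for even $n$ its $m$-th row belongs to $L_{2,loc}$. For a test function $z$ and for $y\in W^m_{2,loc}$ ($n$ even) or $y\in W^{m+1}_{1,loc}$ ($n$ odd),
\begin{equation}\label{form}
(\ell_n(y),z)=(-1)^m(y^{(n-m)},z^{(m)})+\sum_{r,j=0}^m(q_{r,j}y^{(r)},z^{(j)}),
\end{equation}
where $q_{r,j}\in L_{1,loc}$, and $q_{m,j}\in L_{2,loc}$ if $n$ is even.
\end{prop}

A \emph{problem} on $[0,T)$ is a pair $\LL=(F,U)$, where $F\in\mathfrak F(T)$ and $U$ is any constant invertible matrix. Let $C(x,\la)$ be the fundamental matrix of \eqref{sys} with $C(0,\la)=U^{-1}$. It is entire in $\la$, and its determinant is constant. Write $\la=\rho^n$. Conjugating \eqref{sys} by $\diag(1,\rho,\dots,\rho^{n-1})$ and applying Gronwall's inequality, we get
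\begin{equation}\label{growth}
\|C(x,\la)^{\pm1}\|\le c_1e^{c_2|\rho|},
\end{equation}
with constants depending on $x$. Objects attached to a second problem $\tilde\LL$ carry a tilde, and
\[
\PP(x,\la):=C(x,\la)\tilde C(x,\la)^{-1}
\]
is the matrix of spectral mappings.

\begin{df}
The problems $\LL$ and $\tilde\LL$ are \emph{equivalent on} $[0,a]$ if $\PP(x,\la)=cP(x)$ for $x\in[0,a]$, where $c\ne0$ is a constant and $P(x)$ is a unit lower-triangular matrix independent of $\la$.
\end{df}

Equivalent problems differ only in the choice of the quasi-derivatives, as the next lemma shows.

\begin{lem}\label{lem:equiv}
Let $\LL$ and $\tilde\LL$ be equivalent on $[0,a]$. Then $\mathcal D_F=\mathcal D_{\tilde F}$ on $[0,a]$, the two operators $y\mapsto y^{[n]}$ coincide, and $\tilde U=cUP(0)$. Furthermore:
\begin{enumerate}
\item[(a)] If $U=DU^0$, where $D$ is diagonal and $U^0,\tilde U$ are normalized, then $cD=I_n$ and $P_{U^0}=P_{\tilde U}$.
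\item[(b)] If $F=\tilde F$, then $P\equiv I_n$.
\item[(c)] If $F=\mathscr F_I(\Sigma)$ and $\tilde F=\mathscr F_{\tilde I}(\tilde\Sigma)$, then $\tau_\nu=\tilde\tau_\nu$ on $(0,a)$ for all $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Setting $x=0$ gives $\tilde U=cUP(0)$. Differentiation gives $P'+P\tilde F=FP$, since $EP=PE$. Hence, if $u'=\tilde Fu+he_n$ with $h\in L_1$, then $(Pu)'=F(Pu)+he_n$. The vectors $u$ and $Pu$ have the same first component. This proves the first assertion. It also proves (b), because the first component determines the others. In (a), the matrix
\[
P_{U^0}^{-1}(cD)^{-1}P_{\tilde U}=L_{U^0}P(0)L_{\tilde U}^{-1}
\]
is unit lower-triangular and has one nonzero entry in each row, so it equals $I_n$.

For (c) we use a density argument, as in \cite{B23}. A function with absolutely continuous $y^{[0]},\dots,y^{[s-1]}$ is determined by their values at $0$ and by $y^{[s]}\in L_1$, through the first $s$ rows of the system. These $s$ quasi-derivatives depend on $y^{[s]}$ continuously in the uniform norm. Approximate $y^{[s]}$ by absolutely continuous functions, first in $L_2$ for $s=m$ if $n$ is even, and then in $L_1$ for $s=m+1,\dots,n-1$. It follows that every smooth $y$ is a limit of functions from $\mathcal D_F$, in $W_2^m$ for even $n$ and in $C^m$ for odd $n$.

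By \eqref{form}, the functional $y\mapsto(\ell_n(y)-\tilde\ell_n(y),z)$ is continuous in these norms, and it vanishes on $\mathcal D_F$. So $\ell_n(y)=\tilde\ell_n(y)$ for all smooth $y$. For such $y$, the coefficient of $y^{(\nu)}$ in \eqref{defl} is a nonzero multiple of $\tau_\nu$ plus a combination of derivatives of $\tau_{\nu+1},\dots,\tau_{n-2}$. Descending induction on $\nu$ completes the proof.
\end{proof}

\section{Birkhoff solutions and Weyl families}\label{sec:birk}

From now on, a \emph{ray} is a ray $\arg\la=\mathrm{const}$ off the real axis, or one of its preimages in the $\rho$-plane. All asymptotic statements refer to $\la\to\infty$ along a ray. A function is \emph{tame} if it is $O(|\rho|^p)$ for some $p$, and \emph{exponentially small} if it is $O(e^{-\eps|\rho|})$ for some $\eps>0$. Put
\begin{gather*}
\eta(\mu)=(1,\mu,\dots,\mu^{n-1})^T,\qquad \xi(\mu)=\tfrac1n(1,\mu^{-1},\dots,\mu^{1-n}),\\
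\Omega=[\eta(\mu_1),\dots,\eta(\mu_n)],\qquad B=\diag(\mu_1,\dots,\mu_n).
\end{gather*}
The rows of $\Omega^{-1}$ are $\xi(\mu_j)$, and $(J+\la E)\Omega=\Omega B$.

The first lemma is a standard Birkhoff-type result (cf.\ \cite{SS20} and \cite[Section~3]{B22}). We prove it because the normalization at the endpoints will be important.

\begin{lem}\label{lem:birk}
Let $F-J$ be integrable on $(0,b)$, $0<b\le\infty$. For large $\la$ on a ray, \eqref{sys} has a fundamental matrix
\[
Y(x)=[Y_1,\dots,Y_n]=\Omega Z(x)e^{Bx},\qquad Z(x)=I_n+o(1)\ \text{ uniformly in } x\in[0,b),
\]
such that $Z(0)$ is lower-triangular and, if $b<\infty$, $Z(b)$ is unit upper-triangular.
\end{lem}

\begin{proof}
Put $A=\Omega^{-1}(F-J)\Omega$ and $g=\sum_{k\ge j}|f_{k,j}|$. For $|\rho|\ge1$ we have $|A_{il}|\le g$, and $|A_{ll}|\le g/|\rho|$ because the trace is zero. It suffices to solve $Z=I_n+\mathcal KZ$, where
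\[
(\mathcal KZ)_{il}(x)=\int_{x_{il}}^xe^{(\mu_i-\mu_l)(x-t)}(AZ)_{il}(t)\,dt,\qquad x_{il}=\begin{cases}0,&i<l,\\ b,&i\ge l.\end{cases}
\]
On the ray, $|\re(\mu_i-\mu_l)|\ge c|\rho|$ for $i\ne l$, and
\[
\delta:=|\rho|^{-1}\|g\|_{L_1}+\sup_x\int_0^be^{-c|\rho||x-t|}g(t)\,dt\to0.
\]
In the uniform norm, the off-diagonal part of $\mathcal KZ$ is $O(\delta\|Z\|)$. Its diagonal part is $O(\delta\|Z\|+\|Z_{\rm off}\|)$, where $Z_{\rm off}$ is the off-diagonal part of $Z$. Thus $\|\mathcal K\|=O(1)$, $\|\mathcal K^2\|=O(\delta)$ and $\|\mathcal KI_n\|=O(\delta)$, and the Neumann series gives the solution.
\end{proof}

\begin{lem}\label{lem:minor}
Let $G$ be a constant $r\times n$ matrix of rank $r$, and let $\Theta(\la)\to I_n$. The minor of $G\Omega\Theta$ formed by the first $r$ columns is asymptotic to $c\rho^p$, where $c\ne0$ and $p$ do not depend on $\Theta$. The same is true for the last $r$ columns. If the last nonzero entries of the rows of $G$ stand in distinct columns $p_1+1,\dots,p_r+1$, then $p=p_1+\dots+p_r$.
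\end{lem}

\begin{proof}
Row operations reduce the general case to that of the last sentence. Then the $i$-th row of $G\Omega\Theta$ is a nonzero constant multiple of $(\mu_l^{p_i})_{l=1}^n+o(|\rho|^{p_i})$. The $r$ roots involved are consecutive vertices of a regular $n$-gon. Hence $\det[\mu_l^{p_i}]$ is a nonzero constant multiple of $\rho^p$ times the Vandermonde determinant of the distinct numbers $e^{2\pi\mathrm ip_i/n}$.
\end{proof}

We identify $\mathbb C^k$ with $\Span(e_1,\dots,e_k)\subset\mathbb C^n$. For subspaces of equal dimension, $d(W,\tilde W)$ denotes the gap, that is, the largest distance from a unit vector of $W$ to $\tilde W$. If $\W$ is a space of solutions of \eqref{sys}, then $\W(x)$ is the space of their values at $x$, and $W:=U\W(0)$ is its \emph{trace}.

\begin{df}
A family $\W=\W(\la)$ of $k$-dimensional spaces of solutions, given for large $\la$ on a ray, is a \emph{Weyl family} on $[0,T)$ if $\Omega^{-1}\W(x)\to\mathbb C^k$ for each $x\in[0,T)$. A \emph{Weyl flag} is a chain $\W_1\subset\dots\subset\W_{n-1}$ of Weyl families with $\dim\W_k=k$.
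\end{df}

For $0<b<T$, let $\W_k^b=\Span(Y_1,\dots,Y_k)$, where $Y$ is the matrix of Lemma~\ref{lem:birk} on $[0,b]$, and let $W_k^b$ be its trace. Since $Z(b)$ is upper-triangular,
\begin{equation}\label{Wb}
\W_k^b(b)=\Span(\eta(\mu_1),\dots,\eta(\mu_k)).
\end{equation}

\begin{lem}\label{lem:trunc}
Let $\Omega^{-1}\W(b)\to\mathbb C^k$. Then $\W$ has a basis
\begin{equation}\label{basis}
\hat Y_l=Y_l+\sum_{i>k}\gamma_{il}\,e^{-(\mu_i-\mu_l)b}\,Y_i,\qquad \gamma_{il}=o(1),\quad l=1,\dots,k.
\end{equation}
Moreover, $\Omega^{-1}\W(x)\to\mathbb C^k$ for all $x\in[0,b]$, and $d(W,W_k^b)$ is exponentially small.
\end{lem}

\begin{proof}
The space $Z(b)^{-1}\Omega^{-1}\W(b)$ tends to $\mathbb C^k$, so it has a basis $e_l+\sum_{i>k}\gamma_{il}e_i$. This is \eqref{basis}. It follows that $e^{-\mu_lx}\Omega^{-1}\hat Y_l(x)\to e_l$ for $x\le b$. Finally, $\hat Y_l(0)-Y_l(0)$ is exponentially small, while $UY(0)$ and its inverse are tame.
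\end{proof}

\begin{lem}\label{lem:M}
Given a Weyl flag, for large $\la$ there is a unique unit lower-triangular matrix $M(\la)$ whose first $k$ columns span $W_k$ for every $k$. For each $x\in[0,T)$, the matrix $K(x):=C(x,\la)M(\la)e^{-Bx}$ and its inverse are tame.
\end{lem}

\begin{proof}
Fix $b\in(x,T)$. The flag $Z(b)^{-1}\Omega^{-1}\W_k(b)$ is spanned by the initial columns of a unit lower-triangular matrix $\Gamma_0\to I_n$. So the initial columns of
\[
\hat Y(t):=Y(t)e^{-Bb}\Gamma_0e^{Bb}=\Omega(I_n+o(1))e^{Bt},\qquad t\in[0,b],
\]
span the spaces $\W_k$. By Lemma~\ref{lem:minor}, the leading principal minors of $U\hat Y(0)$ have tame reciprocals. Therefore $U\hat Y(0)=MA$, where $M$ is unit lower-triangular, $A$ is upper-triangular, and $A^{\pm1}$ are tame. Now
\[
K(x)=\Omega(I_n+o(1))\,e^{Bx}A^{-1}e^{-Bx},
\]
and conjugation by $e^{Bx}$ does not increase the entries of an upper-triangular matrix.
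\end{proof}

We call $M$ the \emph{Weyl matrix} of the flag. This notion covers the following three situations.

\smallskip
(W1) \emph{The half-line.} Let $F-J\in L_1(\mathbb R_+)$, and take $b=\infty$ in Lemma~\ref{lem:birk}. The solutions whose first component is $O(e^{\mu_kx})$ form the space $\Span(Y_1,\dots,Y_k)$. These spaces form a Weyl flag, and $M$ is the matrix defined by \eqref{Weylsol}.

\smallskip
(W2) \emph{A finite interval.} Let $F-J\in L_1(0,1)$, let $V$ be invertible, and put $V_s(y)=(V\vec y(1))_s$. Let $\W_k$ consist of the solutions with $V_{k+1}(y)=\dots=V_n(y)=0$. By Lemma~\ref{lem:minor} and Cramer's rule, $\W_k$ has a basis \eqref{basis} with $b=1$ and tame $\gamma_{il}$. Hence these spaces form a Weyl flag on $[0,1)$, and $M$ is the Weyl matrix of \cite{Yur02,B21}.

\smallskip
(W3) \emph{An arbitrary $F\in\mathfrak F(T)$.} Take $b_j\uparrow T$ and $r_j\uparrow\infty$ such that $\|Z-I_n\|<1/j$ in Lemma~\ref{lem:birk} on $[0,b_j]$ whenever $|\la|\ge r_j$. Put $\W_k=\W_k^{b_j}$ for $r_j\le|\la|<r_{j+1}$. This is a Weyl flag. Thus Weyl flags always exist, and the results below hold for any choice of them.

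\section{Local uniqueness}\label{sec:local}

In this section, $\LL$ and $\tilde\LL$ are arbitrary problems on $[0,T)$, and $k\in\{1,\dots,n-1\}$.

\begin{thm}\label{thm:local}
Let $W$ and $\tilde W$ be the traces of $k$-dimensional Weyl families of $\LL$ and $\tilde\LL$ on the same ray.
\begin{enumerate}
\item[(a)] If $d(W,\tilde W)$ is exponentially small, then the problems are equivalent on $[0,a]$ for some $a>0$.
\item[(b)] If $W=\tilde W$, then the problems are equivalent on $[0,a]$ for every $a<T$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:sharp}
Let $M$ and $\tilde M$ be Weyl matrices of $\LL$ and $\tilde\LL$ on the same ray. Put $\NN=\tilde M^{-1}M$, and let $0<a<T$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] the problems are equivalent on $[0,a]$;
\item[(ii)] $e^{a(\mu_s-\mu_j)}\NN_{s,j}$ is tame for all $s>j$;
\item[(iii)] $e^{a(\mu_s-\mu_j)}\NN_{s,j}=O(e^{\eps|\rho|})$ for every $\eps>0$ and all $s>k\ge j$.
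\end{enumerate}
\end{thm}

Since $\NN-I_n=\tilde M^{-1}(M-\tilde M)$ and $\tilde M^{-1}$ is tame, the case $k=1$ has the following consequence. Its exponent cannot be decreased, see Example~\ref{ex:sharp}.

\begin{cor}\label{cor:unw}
If $M_{s,1}-\tilde M_{s,1}=O(e^{-a\re(\mu_n-\mu_1)})$ for $s=2,\dots,n$, then the problems are equivalent on $[0,a]$.
\end{cor}

We say that \emph{$(H_k)$ holds on a ray} if $d(W_k^b,\tilde W_k^b)$ is exponentially small on it. By Lemma~\ref{lem:trunc}, this property does not depend on $b\in(0,T)$, and it is equivalent to the hypothesis of Theorem~\ref{thm:local}(a). The next three lemmas spread it to all rays and all $k$.

Let $\Gamma$ be a sector of opening $\pi/n$ that is mapped by $\la=\rho^n$ onto the upper or the lower half-plane. In $\Gamma$ we have $\mu_j=\rho\om_j$ with fixed roots of unity $\om_j$. When $\rho$ leaves $\Gamma$ through one of its sides, the real parts of $\rho\om_j$ and $\rho\om_{j+1}$ change order for all odd $j$. On the other side this happens for all even $j$. Let $\Gamma'$ be the adjacent sector in which $\rho\om_k$ and $\rho\om_{k+1}$ change order, and let $\Gamma''$ be the other adjacent sector. Then
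\begin{equation}\label{order}
\begin{aligned}
&\text{in }\Gamma'':&&\{\rho\om_j\}_{j\le k}=\{\mu_j\}_{j\le k};\\
&\text{in }\Gamma':&&\{\rho\om_j\}_{j\le k-1}=\{\mu_j\}_{j\le k-1},\quad \rho\om_{k+1}=\mu_k,\quad \rho\om_k=\mu_{k+1}.
\end{aligned}
\end{equation}

The trigonometric convexity of the indicator \cite[Chapter~I]{Levin} gives the following fact, which extends componentwise to vector functions.

\smallskip
(PL) \emph{Let $f(\rho)$ be entire of exponential type. If $f$ is exponentially small on one side of an angle of opening less than $\pi$ and tame on the other side, then it is exponentially small on each ray inside the angle.}
\smallskip

Fix $b\in(0,T)$. Let $\psi(\mu)$ be the value at $x=0$ of the solution of \eqref{sys} with $\la=\mu^n$ that equals $e^{\mu b}\eta(\mu)$ at $x=b$. By \eqref{growth}, $\psi$ is entire of exponential type. On any ray,
\[
[\psi(\mu_1),\dots,\psi(\mu_n)]=Y(0)e^{-Bb}Z(b)^{-1}e^{Bb},
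\]
that is,
\begin{equation}\label{psi}
\psi(\mu_l)=Y_l(0)+\sum_{j<l}o(1)\,e^{(\mu_l-\mu_j)b}\,Y_j(0).
\end{equation}
Put $y_l=UY_l(0)$ and define the entire functions
\[
w_r(\rho)=U\psi(\rho\om_1)\wedge\dots\wedge U\psi(\rho\om_r).
\]
On a ray on which $\{\rho\om_j\}_{j\le r}=\{\mu_j\}_{j\le r}$, formula \eqref{psi} gives $w_r=\pm y_1\wedge\dots\wedge y_r$. There $w_r$ is a Pl\"ucker vector of $W_r^b$, and $|w_r|^{\pm1}$ are tame.

\begin{lem}\label{lem:rays}
If $(H_k)$ holds on one ray, then it holds on every ray.
\end{lem}

\begin{proof}
Choose $\Gamma$ containing the given ray, and put $f=w_k\otimes\tilde w_k-\tilde w_k\otimes w_k$. On the rays of $\Gamma\cup\Gamma''$,
\[
\frac{|f|}{|w_k||\tilde w_k|}=\sqrt2\,\Bigl(1-\prod_{i=1}^k\cos^2\varphi_i\Bigr)^{1/2},
\]
where $\varphi_i$ are the principal angles between $W_k^b$ and $\tilde W_k^b$. The right-hand side is comparable to $d(W_k^b,\tilde W_k^b)=\max_i\sin\varphi_i$. So $f$ is tame on all these rays and exponentially small on the given one. Any two of these rays form an angle less than $2\pi/n\le\pi$. By (PL), $f$ is exponentially small on all of them, and their images cover both half-planes.
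\end{proof}

\begin{lem}\label{lem:up}
If $k\le n-2$, then $(H_k)$ implies $(H_{k+1})$.
\end{lem}

\begin{proof}
Choose rays $R_0,R_1\subset\Gamma$ and $R'\subset\Gamma'$, with $R_1$ strictly between $R_0$ and $R'$. Fix $b_0\in(0,T)$. By Lemma~\ref{lem:rays},
\[
d(W_k^{b_0},\tilde W_k^{b_0})=O(e^{-\eps|\rho|})\quad\text{on }R_0\text{ and }R_1
\]
for some $\eps>0$. Now fix $0<b<\min(b_0,\eps/2)$, and let $Y$, $y_l$, $\psi$, $w_r$ refer to this $b$. Denote by $\Pi$ the orthogonal projection onto the orthogonal complement of $\tilde W_{k+1}^b$. By $(H_k)$, the vectors $\Pi y_1,\dots,\Pi y_k$ are exponentially small. By Lemma~\ref{lem:rays}, it is enough to prove the same for $\Pi y_{k+1}$ on $R_1$.

\smallskip
\textsc{Step 1.} We relate $\Pi y_k$ to $\Pi y_{k+1}$ on $R_0$ and $R_1$. Write $O^*(h)$ for a quantity bounded by a tame multiple of $|h|$, and put $h=e^{-(\mu_{k+2}-\mu_k)b}$. Since $|\mu_{k+2}-\mu_k|\,b\le\eps|\rho|$, we have $d(W_k^{b_0},\tilde W_k^{b_0})=O(|h|)$.

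Apply Lemma~\ref{lem:trunc} to $\tilde\W_k^{b_0}$ at the point $b$. The projection $\Pi$ annihilates $\tilde y_1,\dots,\tilde y_{k+1}$, so it maps the traces of the basis \eqref{basis} to vectors of size $O^*(h)$. These traces are $\tilde U\Omega(e_l+o(1))$. Hence the norm of $\Pi$ on $\tilde W_k^{b_0}$ is $O^*(h)$, and therefore so is its norm on $W_k^{b_0}$. Applying $\Pi$ to the trace of the vector $\hat Y_k$ in the basis \eqref{basis} of $\W_k^{b_0}$, we obtain
\begin{equation}\label{key}
\Pi y_k=-\gamma_{k+1,k}\,e^{-(\mu_{k+1}-\mu_k)b}\,\Pi y_{k+1}+O^*(h),\qquad \gamma_{k+1,k}=o(1).
\end{equation}

\textsc{Step 2.} Put $\psi_j=\psi(\rho\om_j)$ and $\xi_j=\xi(\rho\om_j)$. Define the vector
\[
u(\rho)=\det\begin{bmatrix}
\xi_1\psi_1&\dots&\xi_1\psi_{k-1}&\xi_1\psi_{k+1}\\
\vdots&&\vdots&\vdots\\
\xi_{k-1}\psi_1&\dots&\xi_{k-1}\psi_{k-1}&\xi_{k-1}\psi_{k+1}\\
U\psi_1&\dots&U\psi_{k-1}&U\psi_{k+1}
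\end{bmatrix}
\]
by expansion along the last row; for $k=1$ this means $u=U\psi_2$. After multiplication by a power of $\rho$, the function $f:=u\wedge\tilde w_{k+1}$ is entire of exponential type. By \eqref{order}, on all three rays $\tilde w_{k+1}$ is a Pl\"ucker vector of $\tilde W_{k+1}^b$. Thus
\[
|f|=|\Pi u|\,|\tilde w_{k+1}|,\qquad |\tilde w_{k+1}|^{\pm1}\ \text{are tame}.
\]

In $\Gamma$, use \eqref{psi} and column operations to replace $\psi_1,\dots,\psi_{k-1}$ by $Y_1(0),\dots,Y_{k-1}(0)$, and $\psi_{k+1}$ by $Y_{k+1}(0)+\varkappa Y_k(0)$, where $\varkappa=o(1)e^{(\mu_{k+1}-\mu_k)b}$. We have $\xi(\mu_j)Y_l(0)=Z_{jl}(0)$, which vanishes for $j<l$. So the matrix becomes lower-triangular, and
\[
u=(1+o(1))(y_{k+1}+\varkappa y_k)\quad\text{on }R_0\text{ and }R_1,
\]
with a scalar factor $1+o(1)$. In $\Gamma'$, the same computation and \eqref{order} give
\[
u=(1+o(1))\,y_k\quad\text{on }R'.
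\]

\textsc{Step 3.} On $R'$, the vector $\Pi y_k$ is exponentially small by $(H_k)$, and so is $f$. On $R_0$ and $R_1$, substitution of \eqref{key} gives
\begin{equation}\label{key2}
\Pi u=(1+o(1))\,\Pi y_{k+1}+O^*\bigl(e^{-(\mu_{k+2}-\mu_{k+1})b}\bigr),
\end{equation}
because the growth of $\varkappa$ is cancelled by the exponential factor in \eqref{key}. In particular, $f$ is tame on $R_0$. By (PL), $f$ is exponentially small on $R_1$. The last term in \eqref{key2} is exponentially small, and hence so is $\Pi y_{k+1}$ on $R_1$.
\end{proof}

\begin{lem}\label{lem:down}
If $k\ge2$, then $(H_k)$ implies $(H_{k-1})$.
\end{lem}

\begin{proof}
Let $\mathcal J=[(-1)^j\delta_{j+l,n+1}]_{j,l=1}^n$, and put
\begin{equation}\label{dual}
F^\star=-\mathcal JF^T\mathcal J^{-1},\qquad U^\star=(U^T)^{-1}\mathcal J^{-1}.
\end{equation}
Then $f^\star_{j,l}=(-1)^{j+l+1}f_{n+1-l,n+1-j}$, so $F^\star\in\mathfrak F(T)$. Let $\vec y$ solve \eqref{sys}, and let $\vec z$ solve the system with $F^\star$ and $(-1)^n\la$. The pairing $\langle\vec y,\vec z\rangle=(\mathcal J^{-1}\vec z)^T\vec y$ does not depend on $x$ and equals $(U^\star\vec z(0))^TU\vec y(0)$. For $i\ne j$,
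\[
\langle\eta(\mu_i),\eta(-\mu_j)\rangle=-\frac{\mu_i^n-\mu_j^n}{\mu_i-\mu_j}=0.
\]
By \eqref{Wb}, the space $W_{n-r}^b$ of the problem $(F^\star,U^\star)$ at the point $(-1)^n\la$ is therefore the annihilator of $W_r^b(\la)$. Passing to annihilators preserves the gap. So $(H_r)$ for the given pair of problems is $(H_{n-r})$ for the dual pair, and it remains to apply Lemma~\ref{lem:up} to the dual pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
By Lemmas~\ref{lem:rays}--\ref{lem:down}, the properties $(H_1),\dots,(H_{n-1})$ hold on the rays $\arg\la=\pm\pi/2$. Fix $b\in(0,T)$ and put $S=(UY(0))^{-1}\tilde U\tilde Y(0)$. This matrix is tame. Its $l$-th column consists of the coordinates of $\tilde y_l$ in the basis $(y_i)$. Hence $S_{il}=O(e^{-\eps|\rho|})$ for $i>l$ on both rays, with some $\eps>0$. Fix $0<a<\min(b,\eps/2)$ and $x\in(0,a]$. Then
\begin{equation}\label{PS}
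\Omega^{-1}\PP(x,\la)\Omega=Z(x)\,e^{Bx}Se^{-Bx}\,\tilde Z(x)^{-1},
\end{equation}
and all off-diagonal entries of $e^{Bx}Se^{-Bx}$ are exponentially small. Thus $\PP(x,\cdot)$ is tame on the imaginary axis. By \eqref{growth}, it has order at most $1/2$. The Phragm\'en--Lindel\"of theorem in the two half-planes shows that it is a polynomial in $\la$.

Since $\det\PP$ is a nonzero constant, \eqref{PS} shows that $\prod_lS_{ll}$ has a finite nonzero limit. So $s:=\max_l|S_{ll}|$ is bounded away from zero, and
\[
\Omega^{-1}\PP(x,\la)\Omega=\diag(S_{11},\dots,S_{nn})+o(s).
\]
The $l$-th diagonal entry on the left is $q(\mu_l)$, where $q(\mu)=\xi(\mu)\PP(x,\mu^n)\eta(\mu)$ is one and the same Laurent polynomial for all $l$. It cannot vanish identically, so $q(\mu)\sim c\mu^p$ with $c\ne0$. Then $s\sim|c||\rho|^p$ and $S_{ll}\sim c\mu_l^p$ for every $l$. The behavior of $\prod_lS_{ll}$ forces $p=0$. Therefore $\Omega^{-1}\PP\Omega\to cI_n$, and $c=\lim S_{11}$ does not depend on $x$. In other words,
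\[
\PP_{jl}(x,\la)=\rho^{j-l}(c\,\delta_{j,l}+o(1)).
\]
These entries are polynomials in $\rho^n$, and $|j-l|<n$. So they do not depend on $\la$, vanish for $j<l$, and equal $c$ for $j=l$. By continuity, this also holds at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:local}(b) and~\ref{thm:sharp}]
Suppose that $G:=\PP(x_0,\la)$ is independent of $\la$ at some point $x_0$. In the setting of Theorem~\ref{thm:sharp}, the definition of $K$ in Lemma~\ref{lem:M} gives
\begin{equation}\label{KN}
K(x_0)=G\tilde K(x_0)\,e^{Bx_0}\NN e^{-Bx_0}.
\end{equation}
Taking $x_0=a$, we see that (i) implies (ii). Clearly, (ii) implies (iii).

Now assume either (iii) or $W=\tilde W$, and suppose that the problems are not equivalent on $[0,a]$. Let $x_0<a$ be the largest number such that they are equivalent on $[0,x_0]$; put $x_0=0$ if there is none. In both cases, $G=\PP(x_0,\la)$ is a constant invertible matrix. Consider the problems $(F,I_n)$ and $(\tilde F,G)$ on $[x_0,T)$. Their matrix of spectral mappings is again $\PP(x,\la)$. The given $k$-dimensional families are Weyl families for them, with the traces $\W(x_0)$ and $G\tilde\W(x_0)$.

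If $W=\tilde W$, these traces coincide. If (iii) holds, the entries of $e^{Bx_0}\NN e^{-Bx_0}$ with $s>k\ge j$ are exponentially small, since $x_0<a$. By \eqref{KN}, the first $k$ columns of $K(x_0)$ are then exponentially close to $G\tilde\W(x_0)$. They span $\W(x_0)$, and $K(x_0)^{-1}$ is tame, so the gap between the traces is exponentially small.

In either case, Theorem~\ref{thm:local}(a) shows that $\PP(x,\la)=cP(x)$ on some interval $[x_0,x_0+\delta]$, $\delta>0$. If $x_0>0$, the constant $c$ is the same as on $[0,x_0]$ by continuity. This contradicts the choice of $x_0$.
\end{proof}

\section{Inverse problem on the half-line}\label{sec:half}

Consider the problems $\LL_I(\Sigma,U)$ and $\LL_I(\tilde\Sigma,\tilde U)$, where $\Sigma,\tilde\Sigma$ are admissible on $\mathbb R_+$ and $U,\tilde U$ are normalized.

\begin{thm}\label{thm:half}
A set of Weyl functions determines $\Sigma$ and $U$ if and only if it contains $M_{2,1},\dots,M_{n,1}$. More precisely:
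\begin{enumerate}
\item[(a)] If $M_{s,1}(\la)=\tilde M_{s,1}(\la)$, $s=2,\dots,n$, for all large $\la$ on a ray, then $\Sigma=\tilde\Sigma$ and $U=\tilde U$.
\item[(b)] For every $I$, $U$ and $s\in\{2,\dots,n\}$, there exist $\Sigma\ne\tilde\Sigma$ and $\tilde U$ with $P_{\tilde U}=P_U$ such that $M$ and $\tilde M$ differ only in the entry $(s,1)$. If $I=0$, one can take $\tilde U=U$.
\end{enumerate}
\end{thm}

\begin{proof}
Under the hypothesis of (a), the families $\W_1$ and $\tilde\W_1$ from (W1) have equal traces. By Theorem~\ref{thm:local}(b), the problems are equivalent on every $[0,a]$. By Lemma~\ref{lem:equiv}(c), each difference $\sigma_\nu-\tilde\sigma_\nu$ is a polynomial. It is integrable on $\mathbb R_+$, hence zero. Thus $F=\tilde F$. Parts (a) and (b) of the same lemma give $c=1$ and $P\equiv I_n$, so $U=\tilde U$. Part (b) of the theorem is proved in Example~\ref{ex:half}.
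\end{proof}

\begin{remark}
Integrability at infinity serves only to single out a Weyl flag and to fix the antiderivatives $\sigma_\nu$. Suppose that $\Sigma$ is merely admissible on bounded intervals. By Theorem~\ref{thm:local}(b) and Lemma~\ref{lem:equiv}, the first column of any Weyl matrix (see (W3)) still determines $P_U$ and all the distributions $\tau_\nu$, even if $I$ is unknown.
\end{remark}

\section{Inverse problem on a finite interval}\label{sec:finite}

Let $\Sigma$ be admissible on $(0,1)$, let $U,V$ be normalized, and take the Weyl flag (W2). For $1\le k\le s\le n$, consider the equation $\ell_n(y)=\la y$ with the conditions
\begin{equation}\label{bvp}
U_1(y)=\dots=U_{k-1}(y)=U_s(y)=0,\qquad V_{k+1}(y)=\dots=V_n(y)=0.
\end{equation}
Choose a basis $\phi_1,\dots,\phi_k$ of $\W_k$ whose values at $x=1$ do not depend on $\la$. The characteristic function of \eqref{bvp} is
\[
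\Delta_{s,k}(\la)=\det[U_i(\phi_j)]_{i\in\{1,\dots,k-1,s\},\ j\le k},
\]
and $M_{s,k}=\Delta_{s,k}/\Delta_{k,k}$. By \eqref{growth} and Lemma~\ref{lem:minor}, $\Delta_{s,k}$ is an entire function of order at most $1/n$ which is not identically zero. The spectrum $\Lambda_{s,k}$ is the set of its zeros, counted with multiplicities. By Hadamard's theorem, $\Lambda_{s,k}$ determines $\Delta_{s,k}$ up to a constant factor.

\begin{ip}
Given the $n$ spectra $\Lambda_{1,1},\dots,\Lambda_{n,1}$, find $\tau=(\tau_\nu)_{\nu=0}^{n-2}$.
\end{ip}

For $n=2$ this is Borg's problem \cite{Borg46}.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item[(a)] If $\Lambda_{s,1}=\tilde\Lambda_{s,1}$ for $s=1,\dots,n$, then $\tau=\tilde\tau$ on $(0,1)$ and $P_U=P_{\tilde U}$. Moreover, for each $s$, the conditions \eqref{bvp} with $k=1$ define the same operator for both problems.
\item[(b)] No $n-1$ of these spectra determine $\tau$, even if the boundary conditions are known.
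\item[(c)] A set of Weyl functions determines $\tau$ if and only if it contains $M_{2,1},\dots,M_{n,1}$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $W_1$ is spanned by $\Delta=(\Delta_{1,1},\dots,\Delta_{n,1})^T$. In (a), we have $\tilde\Delta=D\Delta$ with a constant invertible diagonal matrix $D$. Apply Theorem~\ref{thm:local}(b) to $(F,DU)$ and $(\tilde F,\tilde U)$. These problems are equivalent on $[0,a]$ for all $a<1$, and on $[0,1]$ by continuity. Lemma~\ref{lem:equiv} gives $\tau=\tilde\tau$, $P_U=P_{\tilde U}$ and $cD=I_n$. Hence $C=P\tilde C$, $\tilde U=UP(0)$ and $W_1=\tilde W_1$. It follows that $U_s$ and $\tilde U_s$ are the same functional on the common domain, and that $\W_1(1)=P(1)\tilde\W_1(1)$. So the conditions at $x=1$ also coincide.

The same argument with $D=I_n$ proves the sufficiency in (c). Part (b) and the necessity in (c) are proved in Examples~\ref{ex:spectra} and~\ref{ex:entries}.
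\end{proof}

We now apply Theorem~\ref{thm:local} with $k>1$. Suppose that $F^\star=F$ in the notation \eqref{dual}. By the formulas of \cite[Section~2]{B22}, this holds if $\sigma_\nu=0$ whenever $n-\nu$ is odd, so that $m$ unknown coefficients remain. As in \cite{GYB}, take
\[
U_s(y)=y^{[n-s]}(0),\qquad V_s(y)=y^{[n-s]}(1).
\]
Put $\Lambda_{0,0}=\Lambda_{n,n}=\varnothing$. The cases $n=3,4,5$ of the next theorem are due, up to the choice of equivalent data, to \cite{GYB}.

\begin{thm}\label{thm:sym}
Let $F^\star=F$, $\tilde F^\star=\tilde F$, and $k=n-m$. Suppose that, for each of the two problems, $\Lambda_{k,k}$ is disjoint from $\Lambda_{k-1,k-1}$ and $\Lambda_{k+1,k+1}$. If the $m+1$ spectra $\Lambda_{s,k}$, $s=k,\dots,n$, are the same for both problems, then $\tau=\tilde\tau$.
\end{thm}

\begin{proof}
Denote by $v_j$ the columns of $M$ and by $v_j^*$ the rows of $M^{-1}$. The spectra determine $M_{s,k}$ up to a constant factor. By Lemma~\ref{lem:minor}, the leading term of $M_{s,k}$ on a ray is nonzero and independent of $F$. Hence $v_k=\tilde v_k$.

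The spaces $\W_j(\la)$ and $\W_{n-j}((-1)^n\la)$ annihilate each other under the pairing from Lemma~\ref{lem:down}, as one sees at $x=1$. Together with the triangularity of $M$, this gives $M((-1)^n\la)^T\mathcal JM(\la)=\mathcal J$. Consequently, $v^*_{n+1-k}=\tilde v^*_{n+1-k}$.

The matrix $\Pi_j=\sum_{i\le j}v_iv_i^*$ is the projection onto $W_j$ along $\Span(e_{j+1},\dots,e_n)$. By Cramer's rule, its entries are entire functions of order at most $1/n$ divided by $\Delta_{j,j}$. We claim that
\[
\Pi_k-\tilde\Pi_k=\Pi_{k-1}-\tilde\Pi_{k-1}+v_k(v_k^*-\tilde v_k^*)
\]
is entire. Only the points $\la_0\in\Lambda_{k,k}$ need to be checked, and $\Pi_{k\pm1}$, $\tilde\Pi_{k\pm1}$ are regular there. If $n$ is odd, then $n+1-k=k$ and the last term vanishes. If $n$ is even, then $v^*_{k+1}=\tilde v^*_{k+1}$. Put $\beta=M_{k+1,k}=\tilde M_{k+1,k}$. The functions
\begin{gather*}
v_{k+1}=\Pi_{k+1}e_{k+1},\qquad v_k-\beta v_{k+1}=\Pi_{k+1}e_k,\\
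v_k^*=e_k^T(I_n-\Pi_{k-1}),\qquad v_{k+1}^*+\beta v_k^*=e_{k+1}^T(I_n-\Pi_{k-1})
\end{gather*}
and their counterparts with tildes are regular at $\la_0$. Thus $\beta(v_k^*-\tilde v_k^*)$ is regular, and so is
\[
v_k(v_k^*-\tilde v_k^*)=(v_k-\beta v_{k+1})(v_k^*-\tilde v_k^*)+v_{k+1}\,\beta(v_k^*-\tilde v_k^*).
\]
This proves the claim.

The entire function $\Pi_k-\tilde\Pi_k$ has order at most $1/n$. Each nontrivial entry of $\Pi_k$ is a ratio of two minors that differ in one row, so it is $O(|\rho|^{n-1})$ on rays by Lemma~\ref{lem:minor}. Hence $\Pi_k-\tilde\Pi_k$ is a constant matrix $Q$. Its nonzero entries $(s,j)$ satisfy $s>k\ge j$. Therefore $I_n+Q$ is invertible and $W_k=(I_n+Q)\tilde W_k$. Now apply Theorem~\ref{thm:local}(b) to $(F,U)$ and $(\tilde F,(I_n+Q)U)$, and use Lemma~\ref{lem:equiv}(c).
\end{proof}

\section{Examples}\label{sec:ex}

Our examples are Darboux transforms of the free system $F=J$. They are of the same nature as Yurko's example mentioned in the introduction. The following lemma is a special case of the generalized B\"acklund--Darboux transformation of A.~L.~Sakhnovich \cite{Sakh09}.

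\begin{lem}\label{lem:darb}
Let $A_1,A_2$ be constant $N\times N$ matrices. Let $X$, $H$, $G$ be matrix functions of sizes $n\times N$, $N\times n$, $N\times N$ such that
\[
X'=JX+EXA_1,\qquad H'=-HJ-A_2HE,\qquad G'=HEX,
\]
and $GA_1-A_2G=HX$ at $x=0$. On an interval where $G$ is invertible, put
\[
R=XG^{-1}H,\qquad \hat F=J+ER-RE,\qquad \TT(x,\la)=I_n-XG^{-1}(\la-A_2)^{-1}H.
\]
Then $\hat F-J$ is lower-triangular with zero trace, and
\begin{align}\label{XG}
(XG^{-1})'&=\hat FXG^{-1}+EXG^{-1}A_2,\\ \label{TT}
\TT'&=(\hat F+\la E)\TT-\TT(J+\la E).
\end{align}
\end{lem}

\begin{proof}
The matrix $ER-RE$ has zero trace, and its nonzero entries lie in the last row and the first column. The functions $GA_1-A_2G$ and $HX$ have the same derivative, so they coincide. Hence $A_1G^{-1}=G^{-1}A_2+G^{-1}HXG^{-1}$. Substituting this into
\[
(XG^{-1})'=JXG^{-1}+EXA_1G^{-1}-REXG^{-1},
\]
we get \eqref{XG}. Formula \eqref{TT} follows from \eqref{XG}, the equation for $H$, and the identity $\la(\la-A_2)^{-1}=I_N+A_2(\la-A_2)^{-1}$.
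\end{proof}

Thus $\TT$ maps solutions of the free system to solutions of the system with $\hat F$. Since $\hat F$ is smooth, the latter system is equivalent to a scalar equation
\begin{equation}\label{scalar}
y^{(n)}+\sum_{\nu=0}^{n-2}p_\nu y^{(\nu)}=\la y,\qquad \vec y=Q(x)(y,y',\dots,y^{(n-1)})^T,
\end{equation}
with a unit lower-triangular $Q$. The $p_\nu$ and the entries of $Q-I_n$ are polynomials without constant terms in the entries of $R$ and their derivatives of order less than $n$.

Write \eqref{scalar} in the form \eqref{defl} with smooth coefficients $\tilde\tau_\nu$, and choose antiderivatives $\tilde\Sigma$. The matrix $\tilde F=\mathscr F_I(\tilde\Sigma)$ yields the same scalar equation. So the quasi-derivative vector for $\hat F$ is obtained from that for $\tilde F$ by a unit lower-triangular matrix $P(x)$. The problem $(\hat F,U,V)$ thereby becomes $(\tilde F,\tilde U,\tilde V)$ with $\tilde U=UP(0)$, $\tilde V=VP(1)$, and it keeps its Weyl matrix and spectra. If $R=O(x^{3n-1})$ as $x\to0$, then $Q(0)=I_n$. If, in addition, the antiderivatives are taken from $x=0$ (or $I=0$), then $P(0)=I_n$.

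\subsection{Omitting one function}

Fix a normalized $U$, indices $s\ne l$, distinct numbers $\la_1,\dots,\la_N$, and $\theta\ne0$. Let $C(x,\la)=e^{(J+\la E)x}U^{-1}$. In Lemma~\ref{lem:darb}, take $A_1=A_2=\diag(\la_j)$. Let the columns of $X$ be $C(x,\la_j)e_s$ and the rows of $H$ be $e_l^TC(x,\la_j)^{-1}$. Let $G(0)=\Theta^{-1}$, where
\[
\Theta=\diag(\theta_j),\qquad \theta_j=\theta\prod_{i\ne j}(\la_j-\la_i)^{-1}.
\]
Since $s\ne l$, we have $H(0)X(0)=0$, so the hypothesis of the lemma holds. Also,
\begin{equation}\label{T0}
U\TT(0,\la)=(I_n-r(\la)E_{s,l})U,\qquad r(\la)=\sum_j\frac{\theta_j}{\la-\la_j}=\frac{\theta}{\prod_j(\la-\la_j)}.
\end{equation}

The matrix $G(x)$ is singular exactly when $-1/\theta$ is an eigenvalue of $\theta^{-1}\Theta\int_0^xHEX\,dt$. This matrix is analytic in $x$ and independent of $\theta$, so its eigenvalues trace countably many arcs and points. Hence, for almost every $\theta\in\mathbb C$, the matrix $G(x)$ is invertible for all $x\ge0$. We always take such a $\theta$.

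We also have $R(x)=O(x^{N-1})$ as $x\to0$. Indeed, $\sum_j\theta_j\la_j^p=0$ for $p\le N-2$. For $0\le t\le x$, the terms of degree at least $N-1$ in the $\la$-expansion of $C(x,\la)E_{s,l}C(t,\la)^{-1}$ contribute $O(x^{N-1})$. Therefore $X(x)\Theta H(t)=O(x^{N-1})$, and it remains to note that
\[
R(x)=X(x)\Theta H(x)-\int_0^xX(x)\Theta H(t)EX(t)\,dt\;G(x)^{-1}H(x).
\]

\begin{example}[Proof of Theorem~\ref{thm:half}(b)]\label{ex:half}
Take $l=1$, $N=3n$, and nonreal $\la_j$. Put $\alpha_j=\mu_n(\la_j)$ and $\beta_j=\mu_1(\la_j)$, so that $\re\beta_j<0<\re\alpha_j$. For large $|\la_j|$, the numbers $a_j=\xi(\alpha_j)U^{-1}e_s$ and $b_j=e_1^TU\eta(\beta_j)$ are nonzero. Let $\alpha=\diag(\alpha_j)$ and $\beta=\diag(\beta_j)$.

The entries of $X$, $H$, $G$ are exponential polynomials. The matrices $Xe^{-\alpha x}$, $e^{\beta x}H$ and $e^{\beta x}Ge^{-\alpha x}$ converge exponentially fast as $x\to\infty$, and their derivatives decay exponentially. The limit of the last one is
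\[
\left[\frac{b_i\,\beta_i^{1-n}\,a_j}{n(\alpha_j-\beta_i)}\right]_{i,j=1}^N,
\]
which is invertible by Cauchy's determinant formula. So $\TT$ and $\hat F$ converge in the same manner to some $\TT_\infty(\la)$ and $\hat F_\infty$. For large $\la$, the matrix $\TT_\infty(\la)$ is invertible, and \eqref{TT} shows that $\hat F_\infty+\la E$ is similar to $J+\la E$. Hence the limits of the $p_\nu$ in \eqref{scalar} are zero, and the $p_\nu$ decay exponentially with all derivatives. Integrating from infinity, we obtain $\tilde\Sigma$ admissible on $\mathbb R_+$.

Let $M$ be the Weyl matrix for $\Sigma=0$ and $U$. Since $\TT$ is bounded in $x$, it preserves the growth conditions in \eqref{Weylsol}. The matrix $(I_n-rE_{s,1})M$ is unit lower-triangular. By \eqref{T0}, it follows that
\[
\tilde M(\la)=(I_n-r(\la)E_{s,1})M(\la)=M(\la)-r(\la)E_{s,1}.
\]
Here $\tilde U=UP(0)$, so $P_{\tilde U}=P_U$, and $\tilde U=U$ if $I=0$. Finally, $\tilde\Sigma\ne0$, for otherwise $P(0)=Q(0)=I_n$ and $\tilde M=M$.
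\end{example}

\begin{example}[Proof of Theorem~\ref{thm:finite}(b)]\label{ex:spectra}
Let the conditions $V_2=\dots=V_n=0$ be $y(1)=\dots=y^{[n-2]}(1)=0$. They are unchanged by unit lower-triangular changes of the quasi-derivatives. For $\Sigma=0$, we have $\Delta(\la)=C(1,\la)^{-1}e_n$. Given $s$, choose $l\ne s$. The function
\[
\Delta_{l,1}(\la)=\sum_{j=1}^n\bigl(e_l^TU\eta(\mu_j)\bigr)\bigl(\xi(\mu_j)e_n\bigr)e^{-\mu_j}
\]
has order less than one and is not a polynomial, so it has infinitely many zeros. Let $\la_1,\dots,\la_N$ be $N=3n$ distinct zeros. Then $H(1)e_n=0$, and hence $\TT(1,\la)e_n=e_n$. By \eqref{T0},
\[
\tilde\Delta_{j,1}=\Delta_{j,1}\quad(j\ne s),\qquad \tilde\Delta_{s,1}=\Delta_{s,1}-r\Delta_{l,1}.
\]
Take the antiderivatives from $x=0$, so that $\tilde U=U$. The two problems then have the same boundary conditions and the same spectra $\Lambda_{j,1}$, $j\ne s$. But $\tilde\tau\ne0$, because $\tilde\Delta\ne\Delta$.
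\end{example}

\begin{example}[Necessity in Theorem~\ref{thm:finite}(c)]\label{ex:entries}
Take $l=1$ and $N=1$. Choose a normalized $V$ whose last $n-1$ rows annihilate the vector $X(1)$. The range of $\TT(1,\la)-I_n$ lies in $\Span X(1)=\W_1(1)$, so $\TT(1,\la)$ preserves every $\W_k(1)$. As before, $\tilde M=M-rE_{s,1}$.

If $\tilde\tau=0$, then by \eqref{XG} the function $X_1/G$ solves $y^{(n)}=\la_1y$ and is entire in $x$; here $X_1\not\equiv0$ is the first component of $X$. However, $G-\theta^{-1}$ is a nonconstant entire function of $x$ that does not depend on $\theta$. By Picard's theorem, for all but countably many $\theta$, the function $G$ has a complex zero at which $X_1\ne0$. For such $\theta$ we have $\tilde\tau\ne0$.
\end{example}

\subsection{Sharpness of the exponents}

\begin{example}\label{ex:sharp}
Fix a ray, a number $a>0$, and $s\in\{2,\dots,n\}$. Put $\zeta=\mu_s/\mu_1$. In Lemma~\ref{lem:darb}, take $N=n$ and
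\[
A_2=0,\qquad H(0)=G(0)=I_n,\qquad X(0)=A_1=-\diag(1,\zeta,\dots,\zeta^{n-1}).
\]
Then $G$ is invertible on some interval $[0,\delta]$, and
\[
\TT(0,\la)\eta(\mu_1)=\eta(\mu_1)+\la^{-1}\eta(\mu_s).
\]
Since $\Omega^{-1}\TT\Omega\to I_n$, the matrix $\TT$ maps the free flag $\Span(e^{\mu_jx}\eta(\mu_j))_{j\le k}$ to a Weyl flag.

Let $F=J$ on $[0,a)$ and $F=\hat F(x-a)$ on $[a,a+\delta)$. By Lemma~\ref{lem:trunc}, the shifted flag extends to a Weyl flag on $[0,a+\delta)$. Compare it with the free flag of $\tilde F=J$, taking $U=\tilde U=I_n$. The first column of $M$ is
\[
\frac{\eta(\mu_1)+t\,\eta(\mu_s)}{1+t},\qquad t=\la^{-1}e^{-a(\mu_s-\mu_1)}.
\]
Also, $\Omega=\tilde MA$, where $A$ is upper-triangular and tame, and $|A_{ss}|$ is a positive multiple of $|\rho|^{s-1}$. Hence
\[
\NN_{j,1}=\frac{t\,A_{js}}{1+t},\qquad j\ge2.
\]
By Theorem~\ref{thm:sharp}, the problems are equivalent on $[0,a]$ and on no longer interval. Yet, if $a$ is increased slightly, the estimates (iii) with $k=1$ remain true for all the entries $\NN_{j,1}$ with $j\ne s$. Thus none of these $n-1$ estimates can be dropped. For $s=n$, the first columns of $M$ and $\tilde M$ differ by $O(e^{-a\re(\mu_n-\mu_1)})$. So the quantity $\re(\mu_n-\mu_1)$ in Corollary~\ref{cor:unw} cannot be replaced by a smaller multiple of $|\rho|$.
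\end{example}

\end{document}
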